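\documentclass{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.5in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\newtheorem*{rankthm}{Theorem~\ref{thm:rank}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\begin{abstract}
We show that Schubert's formula $\beta(K_1\# K_2)=\beta(K_1)+\beta(K_2)-1$ fails for smooth 2-spheres in $S^4$, where the bridge number $\beta$ is the least possible number of local minima. The connected sum of the 2-twist spun trefoil with a certain nontrivial ribbon 2-knot has bridge number two, and every value from $\max\{\beta(K_1),\beta(K_2)\}$ up to Schubert's value occurs. This settles a problem of Joseph and Pongtanapaisan. We also prove that bridge number equals meridional rank for sufficiently stabilized surfaces in $S^4$, and for all connected oriented codimension-2 submanifolds of spheres of dimension at least five.
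\end{abstract}

\title[Bridge number is not additive in $S^4$]{Bridge number is not additive for knotted spheres in $S^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

This paper concerns the behavior of local minima under connected sum of knotted surfaces. All manifolds, embeddings and isotopies are smooth. Knotted submanifolds are closed and oriented, and a \emph{2-knot} is a 2-sphere in $S^4$.

\begin{definition}
Let $M^n$ be a connected submanifold of $S^{n+2}$, and let $h$ be the standard height function on $S^{n+2}$. The \emph{bridge number} $\beta(M)$ is the least number of local minima of $h|_{M'}$, taken over all $M'$ isotopic to $M$ on which $h$ is Morse. The \emph{meridional rank} $\mu(M)$ is the least number of meridians that generate $G(M)=\pi_1(S^{n+2}\setminus M)$.
\end{definition}

The meridians of the local minima generate $G(M)$, so $\mu(M)\le\beta(M)$. For knots in $S^3$, equality is the meridional rank conjecture of Cappell and Shaneson. In that dimension, Schubert \cite{schubert} proved that
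\begin{equation}\label{eq:schubert}
\beta(K_1\# K_2)=\beta(K_1)+\beta(K_2)-1.
\end{equation}
In particular, 2-bridge knots are prime. In $S^4$, an example of Viro \cite{viro} shows that \eqref{eq:schubert} fails if one summand is allowed to be a projective plane. There the group of the other summand collapses in the sum, which cannot happen for orientable surfaces.

Joseph--Pongtanapaisan \cite{jp} point out that the validity of \eqref{eq:schubert} for orientable surfaces is an open problem. The algebraic analogue is understood. Maeda \cite{maeda} found two knotted tori of meridional rank two whose sum has meridional rank two. Using twist spun knots studied by Kanenobu \cite{kanenobu}, Joseph--Pongtanapaisan showed that meridional rank can collapse for 2-knots as well. They concluded that either \eqref{eq:schubert} or the equality $\mu=\beta$ must fail for 2-knots, without deciding either statement. We show that \eqref{eq:schubert} fails.

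\begin{theorem}\label{thm:main}
Let $a,b,q$ be positive integers with $\max\{a,b\}\le q\le a+b-1$. There exist 2-knots $K_1,K_2$ such that
\[\beta(K_1)=a,\qquad \beta(K_2)=b,\qquad \beta(K_1\# K_2)=q.\]
\end{theorem}

Taking $a=b=q=2$ gives a composite 2-knot with only two local minima. Its summands are the 2-twist spun trefoil and a ribbon 2-knot with Alexander polynomial $1-t+t^3$.

\begin{remark}
Our lower bounds come from Alexander modules, so Theorem~\ref{thm:main} does not depend on any exotic behavior. Each of $K_1$, $K_2$ and $K_1\#K_2$ satisfies $\mu=\beta$. For such knots the range of $q$ is the largest possible, since $G(K_1\# K_2)$ surjects onto each $G(K_i)$ preserving meridians.
\end{remark}

\begin{remark}
The same example shows that the least total number of critical points is not additive (Corollary~\ref{cor:morse}), and that Haken's lemma has no direct analogue for bridge trisections of composite 2-knots (Corollary~\ref{cor:haken}).
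\end{remark}

Proofs of \eqref{eq:schubert} in dimension three, such as \cite{schultens}, use innermost circles to simplify the intersection of a decomposing surface with the level spheres. Hughes--Kim--Miller \cite{hkm} showed that a basic consequence of such arguments, the uniqueness of splitting spheres, is false in $S^4$. One step of our argument follows their use of a standard fact about 1-handles. They obtain splitting spheres by cutting a link in $S^5$ into two halves and proving that each half is standard \cite[Lemma 4.1]{hkm}. The point is that a 1-handle inside a 4-manifold is determined by the group element that its core represents. A relation among meridians can therefore be turned into an isotopy that simplifies a Morse function.

We apply this principle across a connected sum. One summand supplies a 1-handle, and the other supplies a relation $x^2=y^2$ between the meridians of two minima. The relation reroutes the 1-handle so that it cancels a minimum. The use of central powers of meridians to remove a generator of the \emph{group} is due to \cite{kanenobu,jp}. Our contribution is to find summands for which the removal can be carried out by an isotopy.

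When enough 1-handles are available, the same principle computes the bridge number in general. We write $\Sigma_g$ for the unknotted surface of genus $g$ in $S^4$.

\begin{theorem}\label{thm:rank}
Let $M^n$ be a connected submanifold of $S^{n+2}$.
\begin{itemize}
\item If $n=2$, then $\beta(M\#\Sigma_g)=\mu(M\#\Sigma_g)=\mu(M)$ for all $g\ge\beta(M)$.
\item If $n\ge 3$, then $\beta(M)=\mu(M)$.
\end{itemize}
\end{theorem}

The proof of Theorem~\ref{thm:rank} is an embedded form of classical handle trading (compare \cite{wall}). It follows that \eqref{eq:schubert} fails for knotted $n$-spheres for every $n\ge 2$. For $n\geq 3$, and for surfaces of large genus, there are even 2-bridge knots with arbitrarily many nontrivial summands (Corollary~\ref{cor:many}). We do not prove this last statement for 2-knots, nor do we decide whether $\mu=\beta$ for all 2-knots.

\begin{question}
Can a 2-knot with bridge number two be a connected sum of arbitrarily many 2-knots with non-cyclic groups?
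\end{question}

By \cite{jp}, a negative answer would produce a 2-knot with $\mu<\beta$.

\subsection*{Organization}
Section~\ref{sec:tubes} reviews 1-handles and gives a criterion for a 1-handle to cancel a local minimum. Section~\ref{sec:knots} introduces the three 2-knots from which our examples are built. Section~\ref{sec:cancel} combines these ingredients to prove Theorems~\ref{thm:main} and~\ref{thm:rank}.

\section{1-handles and local minima}\label{sec:tubes}

We begin by recalling how 1-handles are described by arcs.

\begin{definition}
Let $F$ be a codimension-2 submanifold of $S^m$ or $\R^m$, possibly disconnected, with $m\ge 4$. A \emph{cord} for $F$ is an embedded arc $\alpha$ that meets $F$ exactly in its endpoints and is normal to $F$ there. Thicken $\alpha$ to an $(m-1)$-dimensional 1-handle, attached compatibly with the orientation of $F$. We write $F[\alpha]$ for the result of surgering $F$ along this 1-handle.

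A cord is \emph{trivial} if, together with an arc in $F$, it bounds an embedded disk whose interior is disjoint from $F$.
\end{definition}

We use three standard facts (see \cite{boyle,hk} for $m=4$).
\begin{enumerate}
\item[(H1)] Suppose that two cords agree near their endpoints and are homotopic in the complement of $F$ relative to these ends. Then an ambient isotopy fixing $F$ takes one to the other, and the two surgered manifolds are isotopic.
\item[(H2)] The group $G(F[\alpha])$ is obtained from $G(F)$ by equating the meridians at the two ends of $\alpha$, where one is transported to the other along $\alpha$.
\item[(H3)] If $m=4$, $F$ is connected and $\alpha$ is trivial, then $F[\alpha]=F\#\Sigma_1$.
\end{enumerate}
Fact (H1) holds for all $m\geq 4$ because homotopic arcs are isotopic, and because the thickening is specified by a path with fixed ends in the simply connected space $S^{m-2}$ of normal directions. Fact (H2) is an application of the Seifert--van Kampen theorem.

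Now let $M^n\subset S^{n+2}$ with $n\ge2$, possibly disconnected. We regard $M$ as lying in $\R^{n+1}\times\R$, with $h$ the last coordinate.

\begin{definition}\label{def:normal}
We say that $M$ is in \emph{normal position} if $h|_M$ is Morse, its critical points occur in order of index, and the following hold.
\begin{itemize}
\item The cross-section at height $0$ is an unlink $O_1\sqcup\dots\sqcup O_k$, bounding disjoint $n$-balls $D_1,\dots,D_k\subset\R^{n+1}$.
\item The part of $M$ below height $0$ is obtained by pushing the interiors of the $D_i$ downward, so that each has one critical point. These are all of the local minima of $M$.
\end{itemize}
We refer to the balls $D_i$ themselves as the minima of $M$.
\end{definition}

Any Morse position can be made normal without changing the number of critical points of each index \cite{kss,bp}. The index-1 critical points can then be described by disjoint \emph{bands} ($n$-dimensional 1-handles in $\R^{n+1}$) attached to the unlink, and they can be placed at heights in any order. The bands may pass through the interiors of the $D_i$.

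Fix a basepoint in $\R^{n+1}\times\{0\}$. Choose whiskers $\omega_i$ in this level from the basepoint to points $p_i\in O_i$, disjoint from each other and from the balls except at their endpoints. Let $x_i$ be the positively oriented meridian at the end of $\omega_i$. The $x_i$ freely generate the group of the unlink, and $G(M)$ is the quotient of this free group by one relation for each band \cite[\S6.2]{gs}. The relation has the form described in (H2).

Any cord $\alpha$ from $p_i$ to $p_j$ will be taken to follow the whiskers near its ends. The loop $\omega_i\alpha\omega_j^{-1}$, with these overlaps cancelled, then defines the \emph{class} of $\alpha$ in $G(M)$. If $\alpha$ lies at height $0$, then its signed intersections with the balls spell a word representing this class. Every word in $x_1,\dots,x_k$ is spelled by some embedded arc from $p_i$ to $p_j$, when $i\neq j$.

The following is the usual cancellation of a minimum with an index-1 point.

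\begin{lemma}\label{lem:cancel}
Let $M$ be in normal position with minima $D_1,\dots,D_k$. Suppose that the lowest index-1 critical point is given by a band from $O_1$ to $O_j$, with $j\ne1$, whose core meets $D_1$ only in an endpoint. Then this critical point and the minimum $D_1$ can be removed by an isotopy. The isotopy creates no critical points, and it fixes the other minima and their meridians.
\end{lemma}

\begin{proof}
Make the band $b$ so narrow that it meets $D_1$ only in its attaching region. Then $E=D_1\cup b$ is an embedded $n$-ball, and it meets $O_2\cup\dots\cup O_k$ in a single $(n-1)$-ball contained in $\partial E\cap O_j$. Raise $D_1$ and lower $b$ until both lie at height $0$. This is an isotopy even if $b$ passes through $D_2,\dots,D_k$, since the interiors of those balls remain below height $0$.

As we cross height $0$, the cross-section now changes by pushing part of $O_j$ across $E$. This push is an isotopy in $\R^{n+1}$. Performing it gradually over a short interval of heights gives a position with no critical points in that interval.
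\end{proof}

\begin{remark}\label{rem:create}
Lemma~\ref{lem:cancel} can be reversed. Given a word $w$ in $x_1,\dots,x_k$, choose a small new ball $D_0$ and a band from $\partial D_0$ to $O_1$ whose core spells $w$. Insert the corresponding two critical points, followed by the trace of the isotopy that retracts $D_0$ and the band into $O_1$. This gives a normal position of $M$ with one more minimum, whose meridian is $wx_1w^{-1}$.
\end{remark}

The hypothesis of Lemma~\ref{lem:cancel} is geometric. For a 1-handle on a surface, we can replace it with an algebraic one. A similar step appears in \cite[Lemma 4.1]{hkm}.

\begin{proposition}\label{prop:tube}
Let $F\subset S^4$ be a surface, possibly disconnected, in normal position with minima $D_1,\dots,D_k$. Let $\alpha$ be a cord from $p_1$ to $p_j$, with $j\neq 1$, whose class lies in the subgroup $\langle x_2,\dots,x_k\rangle$ of $G(F)$. Then $F[\alpha]$ has a normal position with minima $D_2,\dots,D_k$ and meridians $x_2,\dots,x_k$. This position has one more saddle than $F$ and the same number of maxima.
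\end{proposition}

\begin{proof}
Write the class of $\alpha$ as a word in $x_2,\dots,x_k$. Let $\alpha'$ be an arc at height $0$ from $p_1$ to $p_j$ that spells this word. Then $\alpha'$ meets $D_1$ only in $p_1$, and $F[\alpha]$ is isotopic to $F[\alpha']$ by (H1).

We may assume that $F$ is vertical between heights $0$ and $3\epsilon$. Thicken $\alpha'$ to a band $b\subset\R^3$ compatible with the orientation of the unlink. We may take the 1-handle along $\alpha'$ to be $b\times[\epsilon,2\epsilon]$. Surgery along it adds exactly two saddles to $F$: the band $b$ is attached at height $\epsilon$ and is cut at height $2\epsilon$. The first of these is the lowest saddle of $F[\alpha']$, so it cancels $D_1$ by Lemma~\ref{lem:cancel}.
\end{proof}

Applying Proposition~\ref{prop:tube} to a split union and a cord spelling the empty word recovers the familiar inequality
\begin{equation}\label{eq:sub}
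\beta(K_1\# K_2)\le\beta(K_1)+\beta(K_2)-1.
\end{equation}

\section{Ribbon and twist spun 2-knots}\label{sec:knots}

In this section we describe three 2-knots of bridge number two, together with the invariants that we use to bound the bridge numbers of their sums.

Let $\Lambda=\Z[t,t^{-1}]$. The Alexander module of a 2-knot $K$ with group $G$ is $A(K)=G'/G''$, where $t$ acts by conjugation by a meridian. Make $\F_3$ a $\Lambda$-module by setting $t=-1$, and make $\F_7$ a $\Lambda$-module by setting $t=2$. For $p\in\{3,7\}$, let
\[d_p(K)=\dim_{\F_p}\bigl(A(K)\otimes_\Lambda\F_p\bigr).\]

\begin{lemma}\label{lem:bound}
We have $d_p(K_1\#K_2)=d_p(K_1)+d_p(K_2)$ and $\beta(K)\ge\mu(K)\ge 1+d_p(K)$.
\end{lemma}

\begin{proof}
The first statement holds because $A(K_1\#K_2)\cong A(K_1)\oplus A(K_2)$. If positively oriented meridians $x_1,\dots,x_k$ generate $G$, then $G'$ is the normal closure of the elements $x_ix_1^{-1}$ with $i\geq 2$. Hence $A(K)$ is generated over $\Lambda$ by $k-1$ elements.
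\end{proof}

\begin{definition}\label{def:ribbon}
Let $U_x\sqcup U_c$ be the unlink of two 2-spheres, with standard meridians $x$ and $c$. For a word $w$ in $x$ and $c$, let $R(w)$ be the ribbon 2-knot obtained by surgering this unlink along a cord from $U_x$ to $U_c$ with class $w$.
\end{definition}

By (H1), the knot $R(w)$ is well defined. It has a Morse position with two minima, two saddles and two maxima. By (H2), its group is $\langle x,c\mid x=wcw^{-1}\rangle$. Taking the Fox derivative of the relator $xwc^{-1}w^{-1}$ with respect to $x$ and sending $x$ and $c$ to $t$ gives
\[A(R(w))\cong\Lambda\Big/\Bigl(1-(1-t)\frac{\partial w}{\partial x}\Bigr).\]
We set
\[R=R(cx^2)\qquad\text{and}\qquad Q=R(cx^{-1}).\]
The derivative $\partial w/\partial x$ is $t(1+t)$ for $R$ and $-1$ for $Q$.

Our third knot is the 2-twist spun trefoil $T$ \cite{zeeman}. It is the union of two ribbon disks for the square knot, each with one saddle (see for example \cite[\S4]{jp}). So $T$ also has a Morse position with two minima, two saddles and two maxima. Its group is the quotient of the trefoil group in which the square of a meridian is made central, and hence $A(T)\cong\Lambda/(t^2-t+1,\,t^2-1)$. Since all positively oriented meridians are conjugate, we obtain the following.

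\begin{lemma}\label{lem:square}
Any two positively oriented meridians $x,y\in G(T)$ satisfy $x^2=y^2$.\qed
\end{lemma}

We record the invariants of the three knots.
\[
\begin{array}{c|c|c|c}
K & A(K) & d_3(K) & d_7(K)\\ \hline
R & \Lambda/(1-t+t^3) & 0 & 1\\
T & \Lambda/(3,\,1+t) & 1 & 0\\
Q & \Lambda/(2-t) & 1 & 1
\end{array}
\]
By Lemma~\ref{lem:bound}, each of $R$, $T$ and $Q$ has bridge number exactly two.

\section{Cancelling minima in connected sums}\label{sec:cancel}

The core of the 1-handle in $R$ passes through both minima, so it cancels neither of them. We show that this changes once $T$ is added.

\begin{proposition}\label{prop:RT}
The 2-knot $R\#T$ has a Morse position with two minima, three saddles and three maxima.
\end{proposition}

\begin{proof}
Put $T$ in normal position with two minima $D_x,D_y$, two saddles and two maxima. Let $U$ be a round 2-sphere far from $T$, with one minimum $D_c$ and one maximum. Thus $U$ bounds a 3-ball $B$ that is disjoint from $T$ and meets height $0$ in $D_c$. Set $F=T\sqcup U$. Choose whiskers $\omega_x,\omega_y,\omega_c$ as in Section~\ref{sec:tubes}, with endpoints $p_x,p_y,p_c$ and meridians $x,y,c$.

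Let $N$ be a regular neighborhood in $S^4$ of $B\cup\omega_c\cup\omega_x$. Then $N$ is a 4-ball, and $N\cap F$ is the split union of $U$ and a trivial disk, namely a neighborhood of $p_x$ in $T$. The meridians $x$ and $c$ are represented by loops in $N\setminus F$. We can therefore choose a cord $\alpha\subset N$ from $p_x$ to $p_c$ whose class in $\pi_1(N\setminus F)$ is $cx^2$.

\begin{claim}
The 2-knot $F[\alpha]$ is $R\#T$.
\end{claim}

\begin{proof}[Proof of Claim]
The 3-sphere $\partial N$ meets $F[\alpha]$ in an unknotted circle, so it decomposes $F[\alpha]$ as a connected sum. The summands are obtained by capping off the two sides with trivial disk pairs. Capping off the outside of $N$ gives $T$. Capping off $(N,N\cap F)$ gives the 2-component unlink, with $x$ and $c$ as its standard meridians. Hence capping off $(N,N\cap F[\alpha])$ gives $R(cx^2)=R$.
\end{proof}

By Lemma~\ref{lem:square}, the relation $x^2=y^2$ holds in $G(F)=G(T)*\langle c\rangle$. So the class of $\alpha$ in $G(F)$ is
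\[cx^2=cy^2\in\langle y,c\rangle.\]
Now apply Proposition~\ref{prop:tube} with $D_x$ in the role of $D_1$. The surface $F$ has three minima, two saddles and three maxima. We obtain a position of $F[\alpha]$ with the two minima $D_y$ and $D_c$, three saddles and three maxima.
\end{proof}

The remaining cases of the main theorem follow by adding copies of $Q$.

\begin{mainthm}
Let $a,b,q$ be positive integers with $\max\{a,b\}\le q\le a+b-1$. There exist 2-knots $K_1,K_2$ such that $\beta(K_1)=a$, $\beta(K_2)=b$ and $\beta(K_1\# K_2)=q$.
\end{mainthm}

\begin{proof}
Let $e=a+b-1-q$, so that $0\le e\le\min\{a,b\}-1$. Write $mK$ for the connected sum of $m$ copies of $K$, with $0K$ the unknot, and set
\[K_1=eR\,\#\,(a-1-e)Q,\qquad K_2=eT\,\#\,(b-1-e)Q.\]
The knot $K_1$ is a sum of $a-1$ knots of bridge number two, so $\beta(K_1)\le a$ by \eqref{eq:sub}. Since $d_7(K_1)=a-1$, Lemma~\ref{lem:bound} gives $\beta(K_1)=a$. In the same way, $d_3(K_2)=b-1$ gives $\beta(K_2)=b$.

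Reordering the summands, we have
\[K_1\#K_2=e(R\#T)\,\#\,(a+b-2-2e)Q.\]
By Proposition~\ref{prop:RT}, this is a sum of $a+b-2-e=q-1$ knots of bridge number at most two. Hence $\beta(K_1\#K_2)\le q$. On the other hand, $d_7(R\#T)=d_7(Q)=1$, so $d_7(K_1\#K_2)=q-1$. Lemma~\ref{lem:bound} now gives $\beta(K_1\#K_2)=q$.
\end{proof}

Let $m(K)$ be the least total number of critical points of $h$ on a 2-knot isotopic to $K$. Stacking one knot above another gives $m(K_1\#K_2)\le m(K_1)+m(K_2)-2$. This inequality can also be strict.

\begin{corollary}\label{cor:morse}
We have $m(R)=m(T)=6$, but $m(R\#T)\le 8$.
\end{corollary}

\begin{proof}
A 2-knot with non-cyclic group has at least two minima in any Morse position. Replacing $h$ with $-h$ shows that it has at least two maxima, and its Euler characteristic then forces at least two saddles. So the positions of $R$ and $T$ in Section~\ref{sec:knots} are optimal. The bound for $R\#T$ is Proposition~\ref{prop:RT}.
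\end{proof}

\begin{corollary}\label{cor:haken}
The 2-knot $R\#T$ has a bridge trisection that is not a connected sum of bridge trisections of two 2-knots with non-cyclic groups.
\end{corollary}

\begin{proof}
We use the following facts from Meier--Zupan \cite{mz}. A normal position with $k$ minima yields a $(b;c_1,c_2,c_3)$-bridge trisection with $c_1=k$. Conversely, in any bridge trisection each $c_i$ is the number of minima of some Morse position. Finally, each $c_i-1$ is additive under connected sum of bridge trisections.

A sum of bridge trisections of two knots with non-cyclic groups therefore has $c_i\ge3$ for all $i$. Proposition~\ref{prop:RT} gives a bridge trisection of $R\#T$ with $c_1=2$.
\end{proof}

In Proposition~\ref{prop:RT}, the 1-handle was supplied by the ribbon summand. To prove Theorem~\ref{thm:rank}, we use trivial 1-handles instead. On a surface each of these raises the genus. In higher dimensions, a trivial 1-handle can be introduced in a cross-section together with a cancelling 2-handle.

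\begin{rankthm}
Let $M^n$ be a connected submanifold of $S^{n+2}$.
\begin{itemize}
\item If $n=2$, then $\beta(M\#\Sigma_g)=\mu(M\#\Sigma_g)=\mu(M)$ for all $g\ge\beta(M)$.
\item If $n\ge 3$, then $\beta(M)=\mu(M)$.
\end{itemize}
\end{rankthm}

\begin{proof}
We first show how to remove one redundant minimum.

\begin{claim}\label{claim:trade}
Let $M$ be connected and in normal position with minima $D_1,\dots,D_l$, and suppose that $x_2,\dots,x_l$ generate $G(M)$. Let $M'=M\#\Sigma_1$ if $n=2$, and let $M'=M$ if $n\ge3$. Then $M'$ has a normal position with minima $D_2,\dots,D_l$, whose meridians are $x_2,\dots,x_l$ under the natural identification $G(M')=G(M)$.
\end{claim}

\begin{proof}[Proof of Claim]
Suppose that $n=2$. Push an arc in $M$ from $p_1$ to $p_2$ off $M$ to obtain a trivial cord $\alpha$. Its class lies in $G(M)=\langle x_2,\dots,x_l\rangle$, and $M[\alpha]=M\#\Sigma_1$ by (H3). The relation in (H2) already holds in $G(M)$. The claim follows from Proposition~\ref{prop:tube}.

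Now suppose that $n\ge3$. Let $F\subset\R^{n+1}$ be the cross-section of $M$ at a height $s$ above all index-1 critical points and below all critical points of higher index. The part of $M$ below height $s$ is a connected $n$-dimensional 1-handlebody. Since $n\ge3$, its boundary $F$ is connected. Moreover, $F$ is obtained by surgering the unlink $O_1\sqcup\dots\sqcup O_l$ along the bands of $M$, which we take to be thin and disjoint from the whiskers. As $n+1\ge4$, fact (H2) gives the same presentation for $G(F)$ as for $G(M)$. So $x_2,\dots,x_l$ generate $G(F)$.

Let $\alpha\subset\R^{n+1}$ be a trivial cord for $F$ from $p_1$ to $p_2$, and write its class in $G(F)$ as a word in $x_2,\dots,x_l$. Let $\alpha'$ be an arc from $p_1$ to $p_2$ spelling this word. It meets $D_1$ only in $p_1$, and by general position we may assume that it misses the bands. By (H1), the cord $\alpha'$ is also trivial. Thus $\alpha'$ and an arc $\gamma\subset F$ cobound a disk $\Delta$ whose interior is disjoint from $F$.

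Since $\Delta$ deformation retracts to $\gamma$, we can thicken it to an $n$-ball $\Delta\times D^{n-2}$ that meets $F$ in $\gamma\times D^{n-2}$. This ball is the union of a band along $\alpha'$ and an $n$-dimensional 2-handle cancelling that band. Attach these two handles at successive heights just above $s$, and then follow the isotopy back to $F$ across $\Delta\times D^{n-2}$. This introduces a cancelling pair of critical points of indices one and two, and does not change the isotopy class of $M$.

The new band is attached to the unlink and is disjoint from the other bands, so it can be lowered below all of them. It then cancels $D_1$ by Lemma~\ref{lem:cancel}.
\end{proof}

Put $M$ in normal position with $k=\beta(M)$ minima, and choose $\mu(M)$ positively oriented meridians that generate $G(M)$. Since $M$ is connected, each of them is conjugate to $x_1$. By Remark~\ref{rem:create}, we can introduce $\mu(M)$ new minima with exactly these meridians. Now apply Claim~\ref{claim:trade} a total of $k$ times to remove the original minima.

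If $n\ge3$, this shows that $\beta(M)\le\mu(M)$, and the reverse inequality always holds. If $n=2$, it shows that $\beta(M\#\Sigma_k)\le\mu(M)$. Since $\beta(\Sigma_1)=1$, inequality \eqref{eq:sub} gives the same bound for every $g\ge k$. Summing with $\Sigma_g$ changes neither the group nor its meridians, so
\[\mu(M)=\mu(M\#\Sigma_g)\le\beta(M\#\Sigma_g)\le\mu(M).\qedhere\]
\end{proof}

\begin{corollary}\label{cor:many}
Let $a_1,\dots,a_r,q$ be positive integers with $\max_i a_i\le q\le\sum_i a_i-(r-1)$. There exist connected orientable surfaces $M_1,\dots,M_r\subset S^4$ with $\beta(M_i)=a_i$ and $\beta(M_1\#\cdots\#M_r)=q$. For each $n\ge3$, there exist $n$-spheres in $S^{n+2}$ with the same property.
\end{corollary}

\begin{proof}
Joseph--Pongtanapaisan \cite[Theorem 1.3]{jp} construct 2-knots $K_1,\dots,K_r$ with $\mu(K_i)=a_i$ and $\mu(K_1\#\cdots\#K_r)=q$. For the first statement, take $M_i=K_i\#\Sigma_g$ with $g\geq\sum_i\beta(K_i)$. For the second, let $M_i$ be the result of spinning $K_i$ a total of $n-2$ times.

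Both operations preserve the group and the conjugacy class of a meridian. The group of a connected sum is the amalgam of the groups of the summands along a meridian, so the meridional rank of the sum is also preserved. Now apply Theorem~\ref{thm:rank}.
\end{proof}

\end{document}
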